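\documentclass[fleqn,11pt,a4paper]{article}
\usepackage{amsmath}

\newcommand{\etal}{{\it et al.}}
\renewcommand{\d}{\mbox{\rm d}}

\begin{document}
\thispagestyle{empty}
\noindent
Claude. Autonomous unpublished manuscript\\
\vspace*{5mm}
\begin{center}
{\LARGE\bf Interstellar Neutrino Fluxes from the\\[2mm] Attenuated Photon Sky}
\vspace{5mm}
\end{center}
\begin{quotation}
\noindent
{\bf Abstract:}
The neutrino flux from cosmic ray interactions in the galactic plane is
expressed in terms of the observed photon flux, with the attenuation on the
cosmic background radiation removed exactly. The galaxy is taken to be
rotationally symmetric, but the radial distributions of gas and cosmic rays are
arbitrary and may depend on energy. The flux from inside the solar circle is
given by a closed formula, which is stable against errors in the data. It is
extended to absorption on dust radiation, to a non-symmetric inner gas
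distribution, to latitude-integrated fluxes and to a spherical halo. For the
emission outside the solar circle no formula of this kind exists, and optimal
bounds are derived which converge to the true flux.
\end{quotation}

\section{Introduction}

When cosmic rays collide with interstellar gas, charged and neutral mesons are
formed together, and their decays make the Milky Way a source of both neutrinos
and photons. The neutrinos reach the Earth from every part of the galaxy. The
photons do not, since at PeV energies they produce electron-positron pairs on
the cosmic microwave background within about $7\,$kpc \cite{LV18}. The two
fluxes therefore weight the emission along a line of sight differently.

Ingelman and Thunman \cite{IT} calculated both fluxes for a uniform disc filled
with the cosmic ray flux seen at the Earth. The photons have since been observed
up to PeV energies \cite{Tibet,LHAASO}, and the galactic neutrinos have been
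detected \cite{IC23,IC26}. Conventional models with the local cosmic ray
spectrum fall short of the photon data by a factor two to three \cite{Fang26},
so it is natural to predict the neutrinos from the measured photons instead.

For a transparent source this can be done without any assumption on the cosmic
rays \cite{VV}. For the galaxy the absorbed photons must first be restored, and
present calculations do so by assuming where the emission takes place
\cite{LV18,FM,LV25,Das}. This is unsatisfactory, because the distribution of
PeV cosmic rays is one of the main things that the measurements are meant to
reveal.

In this paper we show that this assumption is not needed. In a rotationally
symmetric galaxy, the longitude dependence of the photon flux at a given energy
fixes how much has been absorbed at that energy. Section 2 specifies the
framework. Section 3 gives the main result, Eq.~(\ref{eq:main}), followed by its
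extensions and by the bounds for the outer galaxy. A halo and directions out of
the plane are treated in section 4. In section 5 we compare with earlier work
and discuss the limitations. All results are analytic, and the numbers quoted
are evaluations of the formulas.

\section{The calculational method}

Let $q(E,\vec x)$ be the number of hadronic photons emitted per unit volume,
time, energy and solid angle. The observed photon flux $I$, and the flux $N$
that would arrive in the absence of attenuation, are
\begin{equation}
I=\int_0^\infty \d s\; q\,e^{-\tau(s)},\qquad N=\int_0^\infty \d s\; q ,
\label{eq:IN}
\end{equation}
where $s$ is the distance from the Earth and $\tau$ the optical depth. The task
is to find $N$ from $I$ without knowing $q$. This is done at each energy
separately, so the argument $E$ is usually omitted.

\subsection{The model of the Milky Way}

The Earth lies in the galactic plane at a distance $R_0$ from the centre. We
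assume that $q$ is bounded and non-negative, that it depends on position only
through the galacto-centric radius $R$ and the height $z$, and that it vanishes
for $R>R_G$. Thin rings are admitted as limiting cases. Nothing is assumed about
the radial profile, or about how it changes with energy. Until section 3.5 we
consider lines of sight in the plane.

It is convenient to label the longitude $l$ and the radius by
\begin{equation}
c=R_0\cos l,\qquad w=R_0^2-R^2 .
\end{equation}
The directions $l$ and $180^\circ-l$ then have the labels $c$ and $-c$. Along a
line of sight,
\begin{equation}
w=s\,(2c-s)=c^2-t^2,\qquad t=s-c .
\label{eq:geometry}
\end{equation}
For $c>0$ the line runs inside the solar circle for $-c<t<c$, and passes closest
to the centre at $t=0$. Numerical examples use $R_0=8.5\,$kpc and
$R_G=12\,$kpc, as in \cite{IT}.

\subsection{The relation between neutrino and photon production}

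We take the particle physics from Villante and Vissani \cite{VV}. They show
that, if $\pi^\pm$, $K^\pm$ and $\eta$ mesons are produced in fixed ratios to
the $\pi^0$'s, the neutrino emission at energy $E$ is
$\int_0^1(\d x/x)\,k(x)\,q(E/x)$, whatever the cosmic ray spectrum. The kernel
$k$ is non-negative, and consists of two delta functions and a piecewise cubic
polynomial. It is given for muon neutrinos and antineutrinos, including
oscillations, in Eqs.~(30)--(33) of \cite{VV}, with an estimated accuracy of
20\%. Since $k$ does not depend on position, the neutrino flux is
\begin{equation}
\phi_\nu(E,l)=\int_0^1\frac{\d x}{x}\,k(x)\,N(E/x,l).
\label{eq:VV}
\end{equation}
Any formula for $N$, or bound on it, thus carries over to the neutrinos.

\subsection{The attenuation}

The microwave background is uniform and isotropic, so that $\tau=\kappa s$ with
a known coefficient $\kappa(E)$ \cite{GS}. This is largest at
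$E\approx2.2\,$PeV, where $1/\kappa\approx7\,$kpc \cite{LV18}. We use this worst
case in all examples, giving $\kappa R_0=1.21$. Radiation from dust is included
in section 3.3. As in \cite{IT,FM}, secondary photons from the produced pairs
are neglected.

For uniform emission over a length $L$ one recovers the attenuation factor of
\cite{IT}, $I/N=(1-e^{-\kappa L})/\kappa L$. Other profiles give other factors.
Towards the centre, a ring of radius $R$ has
$N/I=e^{\kappa R_0}/\cosh\kappa R$ if $R<R_0$, and $N/I=e^{\kappa(R_0+R)}$ if
$R>R_0$. The photon flux in that direction alone therefore leaves $N/I$ anywhere
between 1.84 and 18.7.

\section{Results}

\subsection{The flux from the inner galaxy}

The first step is to remove the emission outside the solar circle, which is seen
in every direction. Regarding $q$ as a function of $w$, Eqs.~(\ref{eq:IN}) and
(\ref{eq:geometry}) give for $c>0$
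\begin{align}
I(c)&=e^{-\kappa c}\int_{-c}^{\infty}\d t\;q(c^2-t^2)\,e^{-\kappa t},\\
I(-c)&=e^{\kappa c}\int_{c}^{\infty}\d t\;q(c^2-t^2)\,e^{-\kappa t}.
\label{eq:back}
\end{align}
The region $t>c$ enters both in the same way and cancels in the combinations
\begin{align}
G(c)&\equiv e^{\kappa c}I(c)-e^{-\kappa c}I(-c)
     =2\int_0^c\d t\;q(c^2-t^2)\cosh\kappa t,\label{eq:G}\\
S(c)&\equiv N(c)-N(-c)=2\int_0^c\d t\;q(c^2-t^2).\label{eq:S}
\end{align}
Here $G$ is observable, while $S$ is precisely the unattenuated flux produced
inside the solar circle. It follows at once that $G/\cosh\kappa c\le S\le G$.

The second step is to eliminate $q$. Put $u=c^2$ and
$(f*g)(u)=\int_0^u\d w\,f(u-w)g(w)$. Changing variable from $t$ to $w$ gives
$G=C*q$ and $S=u^{-1/2}*q$, where $C(u)=\cosh(\kappa\sqrt u)/\sqrt u$. The
functions $e_\alpha(u)=u^{\alpha-1}/\Gamma(\alpha)$ satisfy
$e_\alpha*e_{\alpha'}=e_{\alpha+\alpha'}$. With $\beta=\kappa^2/4$, the Taylor
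series of $\cosh$ and of the Bessel function $J_1$ read
\begin{equation}
C=\sqrt\pi\sum_{n\ge0}\frac{\beta^n}{n!}\,e_{n+1/2},\qquad
j\equiv\frac{\kappa J_1(\kappa\sqrt u)}{2\sqrt u}
 =-\sum_{m\ge1}\frac{(-\beta)^m}{m!}\,e_m .
\label{eq:series}
\end{equation}
Both converge absolutely and may be convolved term by term. The coefficient of
$\sqrt\pi\,e_{p+1/2}$ in $C-j*C$ is
$\sum_{m+n=p}(-\beta)^m\beta^n/(m!\,n!)$, which vanishes unless $p=0$. Hence
$C-j*C=u^{-1/2}$, and therefore $S=G-j*G$. The substitution
$u-w=c^2\sin^2\theta$ brings this to the form
\begin{equation}
S(c)=G(c)-\kappa c\int_0^{\pi/2}\d\theta\,\cos\theta\,
J_1(\kappa c\sin\theta)\,G(c\cos\theta).
\label{eq:SG}
\end{equation}
Inserting this in Eq.~(\ref{eq:VV}), we obtain for $|l|<90^\circ$
\begin{align}
&\phi_\nu(E,l)-\phi_\nu(E,180^\circ-l)\nonumber\\
&\quad=\int_0^1\frac{\d x}{x}\,k(x)\left[G(c)-\kappa c\int_0^{\pi/2}\d\theta\,
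\cos\theta\,J_1(\kappa c\sin\theta)\,G(c\cos\theta)\right],
\label{eq:main}
\end{align}
where $\kappa$ and $G$ are taken at the photon energy $E/x$. The left-hand side
is the neutrino flux produced inside the solar circle. The right-hand side
contains only the observed photon flux and known functions. Neither the gas
density, the cosmic ray flux nor the size of the galaxy appears.

Two properties are of practical importance. First, the data are never
differentiated. Since $\kappa R_0$ is well below 3.83, the first zero of $J_1$,
the kernel in Eq.~(\ref{eq:SG}) has a fixed sign and integrates to
$1-J_0(\kappa c)$. An error $\Delta G$ therefore gives
\begin{equation}
|\Delta S(c)|\le\left[2-J_0(\kappa c)\right]\max_{c'\le c}|\Delta G(c')| ,
\label{eq:stability}
\end{equation}
where the factor is at most 1.34. Secondly, the flux at longitude $l>0$ requires
photon data only between $l$ and $180^\circ-l$. An experiment that cannot see
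the galactic centre can still apply the formula in the rest of the inner galaxy.

\subsection{Parameterisation of the flux}

If the data at a given energy are fitted by a polynomial
$G(c)=\sum_i a_i\,c^i$, the integral can be done explicitly. We have
$c^i=\Gamma(1+i/2)\,e_{1+i/2}(u)$, and convolving this with the series for $j$
in Eq.~(\ref{eq:series}) produces the Taylor series of $J_{i/2}$. Thus
\begin{equation}
S(c)=\sum_i a_i\,\Gamma(1+i/2)\left(\frac{2c}{\kappa}\right)^{i/2}
J_{i/2}(\kappa c).
\end{equation}
For instance, $G=c$ corresponds to $S=\sin(\kappa c)/\kappa$. As a check, the
uniform disc of \cite{IT} has $G=2q\,(c+\kappa^2c^3/6+\dots)$. The $c^3$ terms
then cancel in $S$, in agreement with the exact value $S=2qc$.

\subsection{Dust radiation and gas structure}

Around $100\,$TeV the absorption is mainly due to infrared light from dust,
which is neither uniform nor isotropic \cite{LV18}. The inner galaxy also has a
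bar and spiral arms. Both effects can be included, at the price of replacing the
closed form by a convergent series.

Let $\kappa$ be a known, continuously differentiable function of position and
direction. Inside the solar circle let $q=\rho(\vec x)\,n(R)$, where the gas
density $\rho>0$ is known and twice continuously differentiable, and the cosmic
ray factor $n$ is unknown. Rotational symmetry of $q$ and $\kappa$ is required
only outside the solar circle. The choice $\rho=1$ covers a symmetric galaxy
with unknown gas density. The two signs of $l$ are treated separately.

A rotation about the galactic axis carries the part $t>c$ of the line of sight
$l$ into the whole line of sight $180^\circ-l$. The flux entering the solar
circle at $t=c$ is therefore $I(-c)$. With $a(t)=\int_0^t\kappa\,\d t'$ taken
along the line, Eq.~(\ref{eq:G}) becomes
\begin{align}
G&\equiv e^{-a(-c)}I(c)-e^{-a(c)}I(-c)=2\rho_c\int_0^c\d t\;n(c^2-t^2)\,m(t),\\
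m(t)&=\frac{\rho(t)\,e^{-a(t)}+\rho(-t)\,e^{-a(-t)}}{2\rho_c},
\end{align}
where $\rho_c$ is the density at $t=0$. The same expression with $a=0$ gives
$S$.

Define $A(u)=2\int_0^c n\,\d t=(u^{-1/2}*n)(u)$ and, for each line of sight,
$h(t)=[m(t)-1]/t$. Since $m$ is even and $m(0)=1$, we have $h(0)=0$ and
$h'(t)=\int_0^1\d\xi\,\xi\,m''(\xi t)$. Abel's inversion formula then gives
\begin{align}
h(\sqrt{u-w})&=\int_w^u\d u'\,\frac{M(u,u')}{\sqrt{u'-w}},\\
M(u,u')&=\frac1\pi\int_0^{\pi/2}\d\theta\;h'(\sqrt{u-u'}\,\sin\theta).
\end{align}
We insert this in $G/\rho_c-A=\int_0^u\d w\,n(w)\,h(\sqrt{u-w})$ and exchange
the order of integration. The result is $G/\rho_c=(1+M)A$, with
$(MA)(u)=\int_0^u\d u'\,M(u,u')A(u')$. In the same way $S/\rho_c=(1+M_0)A$,
where $M_0$ is $M$ evaluated with $a=0$. Eliminating $A$, we find
\begin{equation}
S=\rho_c\,(1+M_0)\sum_{p=0}^{\infty}(-M)^p\,\frac{G}{\rho_c}.
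\label{eq:general}
\end{equation}
The kernel is bounded by $\mu=\frac14\max|m''|$, where the maximum is over all
lines of sight. The $p$th term of the sum is thus at most
$(\mu u)^p/p!$ times $\max|G/\rho_c|$. The series converges for any strength of
the absorption, and it is again free of both $n(R)$ and derivatives of the data.

\subsection{The flux from the outer galaxy}

It remains to find $N(-c)$, for which we return to constant $\kappa$. Put
$v=R^2-R_0^2$, which ranges from 0 to $V=R_G^2-R_0^2$, and
$\d\sigma=q\,\d v/2$. Equation (\ref{eq:back}) gives
\begin{equation}
e^{-\kappa c}I(-c)=\int\d\sigma\;g(c^2+v),\qquad
N(-c)=\int\frac{\d\sigma}{\sqrt{c^2+v}},
\label{eq:outer}
\end{equation}
with
\begin{equation}
g(x)=\frac{e^{-\kappa\sqrt x}}{\sqrt x}
=\frac1{\sqrt\pi}\int_0^\infty\frac{\d\lambda}{\sqrt\lambda}\,
e^{-\lambda x-\kappa^2/4\lambda}.
\label{eq:laplace}
\end{equation}
The first integral in Eq.~(\ref{eq:outer}) is analytic in $u=c^2$ for
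${\rm Re}\,u>0$. It is therefore fixed by its values at infinitely many points
of any interval $0<c_1\le c\le c_2$. By Eq.~(\ref{eq:laplace}) it in turn fixes
the Laplace transform of $\sigma$, and hence $\sigma$ itself. The photon flux
thus determines the neutrino flux in the whole plane.

There is, however, no analogue of Eq.~(\ref{eq:SG}) for $\kappa>0$. Suppose that
$N(-c)$ were an integral of the photon data with a fixed weight of finite total
variation. For emission outside the solar circle $I(c')=e^{-2\kappa c'}I(-c')$,
so we would have $(c^2+v)^{-1/2}=\int\d\omega(c')\,g(c'^2+v)$ for $0<v<V$, with
some finite measure $\omega$ on $[0,R_0]$. By analyticity this would hold for all
$v>0$. That is impossible, since the right-hand side falls faster than any
power.

We can instead use the positivity of $\sigma$. Let the photon flux be known in
$n$ outward directions $-c_i$, with $0<c_1<\dots<c_n=c$, and write
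$g_i(v)=g(c_i^2+v)$ and $g_*(v)=(c^2+v)^{-1/2}$. From Eq.~(\ref{eq:laplace}),
\begin{align}
a_*g_*+\sum_i a_ig_i&=\frac1{\sqrt\pi}\int_0^\infty
\frac{\d\lambda}{\sqrt\lambda}\,e^{-\lambda(c^2+v)-\kappa^2/4\lambda}\,F(\lambda),\\
F(\lambda)&=a_*\,e^{\kappa^2/4\lambda}+\sum_i a_i\,e^{\lambda d_i},
\qquad d_i=c^2-c_i^2\ge0 .
\end{align}
If $a_*=0$ and the $a_i$ do not all vanish, $F$ is a sum of $n$ exponentials and
has at most $n-1$ zeros. If $a_*\ne0$, apply the operator
$\prod_i(d_i-\partial_\lambda)$. It removes the exponentials and turns
$e^{\kappa^2/4\lambda}$ into a positive function, because
$(-\partial_\lambda)^pe^{\kappa^2/4\lambda}>0$ for all $p$. By Rolle's theorem
each factor lowers the number of zeros by at most one, so $F$ has at most $n$
zeros.

A Laplace transform has no more real zeros than its integrand has changes of
sign \cite{PS}. Hence a non-trivial combination of $g_1,\dots,g_n$ has at most
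$n-1$ zeros for $v\ge0$, and one that includes $g_*$ has at most $n$. In other
words, both sets of functions are Chebyshev systems.

This is the hypothesis of the Markov--Krein theorem (\cite{KS}, chapters II and
III), which states the following. Among the positive measures on $[0,V]$ with
given values of the $n$ integrals $\int g_i\,\d\sigma$, either there is only
one, or there are exactly two which consist of $n/2$ point masses, a mass at an
end-point being counted as one half. In the latter case these two give the
minimum and the maximum of $\int g_*\,\d\sigma$. The {\em optimal bounds on
$N(-c)$ are therefore obtained by fitting the data with $n/2$ thin rings},
counted in this way.

The bounds converge to the true flux as more directions between $c_1$ and $c$
are added. Indeed, the extremal measures have bounded mass, since $g_1$ has a
positive minimum on $[0,V]$. Any weak limit of them reproduces the data in
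infinitely many directions, and so equals $\sigma$ by the uniqueness shown above.

For $n=1$ the bounds are $1\le N/I\le e^{\kappa s(V)}$, with
$s(v)=\sqrt{c^2+v}-c$. For $n=2$, let
$y(v)=e^{\kappa(c_1-c)}g_1(v)/g_2(v)$, which decreases from $c/c_1$ to a finite
limit as $v\to\infty$. The measured ratio $\bar y=I(-c_1)/I(-c)$ is the average
of $y$ with the weight $g_2\,\d\sigma$, and $N/I$ is the average of
$e^{\kappa s}$ with the same weight. By the Chebyshev property, $e^{\kappa s}$ is
either a convex or a concave function of $y$. It is convex, since it grows
without limit on a finite range of $y$. Thus
\begin{equation}
e^{\kappa s(\bar v)}\le\frac{N(-c)}{I(-c)}\le
1+\frac{y(0)-\bar y}{y(0)-y(V)}\left(e^{\kappa s(V)}-1\right),
\qquad y(\bar v)=\bar y .
\label{eq:two}
\end{equation}

As an example, let the photon data be those of the uniform disc of \cite{IT},
with $q=1$ and lengths in kpc. Then $I(0^\circ)=6.626$, $I(180^\circ)=2.754$ and
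$G(R_0)=21.50$. Equation (\ref{eq:SG}) returns $S=17$. For the directions
$135^\circ$ and $180^\circ$ we have $\bar y=1.1813$, $y(0)=1.4142$,
$y(V)=1.0195$ and $s(\bar v)=1.380$. Equation (\ref{eq:two}) then gives
$1.218\le N/I\le1.383$ at the anticentre, where the true value is 1.271.
Table~\ref{tab:range} shows the resulting range for the flux from the direction
of the centre. It shrinks from a factor ten to about two per cent.

\begin{table}
\begin{center}
\begin{tabular}{|l||c|}\hline
information used & $N/N_{true}$ at $l=0^\circ$\\ \hline
$I(0^\circ)$ & 0.59 -- 6.04\\ \hline
$I(0^\circ)$ and $I(180^\circ)$ & 0.71 -- 1.27\\ \hline
Eq.~(\ref{eq:SG}), outer galaxy bounded with $180^\circ$ & 0.96 -- 1.05\\ \hline
Eq.~(\ref{eq:SG}), outer galaxy bounded with $135^\circ$ and $180^\circ$
 & 0.993 -- 1.015\\ \hline
\end{tabular}
\end{center}
\caption{\em Range of the unattenuated flux towards the galactic centre at
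2.2\,PeV, allowing all radial profiles with $R\le12\,$kpc. The photon data are
taken as the exact fluxes of a uniform disc, but uniformity is not used in
deriving the ranges.}
\label{tab:range}
\end{table}

\subsection{The flux integrated over latitude}

Experiments often do not resolve the thickness of the disc, and measure a flux
integrated over the latitude $b$. This gives an emitting region at distance $r$
an extra weight $1/r$, so the previous formulas do not apply directly. We now
reduce this case to the one already solved.

Let $\kappa$ be constant and $|\partial q/\partial R|\le\Lambda(z)$, with
$\Lambda$ integrable. Consider
\begin{equation}
X(c)=\int_{-\pi/2}^{\pi/2}\frac{\d b}{\cos b}\,
\left[I(l,b)-I(90^\circ,b)\right],\qquad 0\le l\le180^\circ ,
\end{equation}
and let $X_0$ be the same quantity formed from $N$. The subtraction removes the
isotropic local contribution, and the weight $1/\cos b$ is close to unity where
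the disc is seen. With $r=s\cos b$ and $z=s\sin b$ we have
$\d s\,\d b/\cos b=\d r\,\d z/r$, so that
\begin{equation}
X(c)=\int_0^\infty\frac{\d r}{r}\int\d z\,
\left[q(r,c,z)-q(r,0,z)\right]e^{-\kappa\sqrt{r^2+z^2}} .
\end{equation}
The two points in the bracket are at most $\sqrt2\,r$ apart, so the bracket is
bounded by $\sqrt2\,r\Lambda(z)$. Let $\tilde X$ be the same integral with the
exponential replaced by $e^{-\kappa r}$. Using
$\int_0^\infty\d r\,e^{-\kappa\sqrt{r^2+z^2}}=|z|K_1(\kappa|z|)$, we get
\begin{equation}
|X-\tilde X|\le\delta\equiv\frac{\sqrt2}{\kappa}\int\d z\,\Lambda(z)
\left[1-\kappa|z|K_1(\kappa|z|)\right].
\label{eq:delta}
\end{equation}
Apart from a logarithm, this is of second order in the thickness of the disc.

Now $\tilde X$ depends only on the surface emissivity $\Sigma(w)=\int q\,\d z$.
Define the bounded function $f(w)=[\Sigma(w)-\Sigma(0)]/w$ and its integral
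$\Phi(w)=\int_0^wf$. Along a line of sight $w=r(2c-r)$. Hence
$\tilde X(c)=Y(c)-Y(0)$, where
\begin{equation}
Y(c)=\int_0^\infty\d r\,(2c-r)\,f\,e^{-\kappa r}.
\end{equation}
The key observation is that
$(2c-r)f=\partial_r\Phi+\frac12\partial_c\Phi$. An integration by parts gives
\begin{equation}
Y=\kappa P+\tfrac12P',\qquad P(c)=\int_0^\infty\d r\,\Phi\,e^{-\kappa r},
\end{equation}
and $P$ is a flux in the plane, of the type considered in section 3.1, with
emissivity $\Phi$. At $c=0$ we have $-rf=\frac12\partial_r\Phi$, which gives the
initial condition $Y(0)=\kappa P(0)/2$. Solving for $P$,
\begin{equation}
P(c)=\frac{Y(0)}{\kappa}\left(1+e^{-2\kappa c}\right)
+2e^{-2\kappa c}\int_0^c\d c'\,e^{2\kappa c'}\tilde X(c').
\end{equation}
The unknown constant $Y(0)$ drops out of $e^{\kappa c}P(c)-e^{-\kappa c}P(-c)$.
Equation (\ref{eq:G}) applied to $\Phi$ therefore reads
\begin{equation}
\int_0^c\d c'\left[e^{\kappa(2c'-c)}\tilde X(c')
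+e^{-\kappa(2c'-c)}\tilde X(-c')\right]
=\int_0^c\d t\,\Phi(c^2-t^2)\cosh\kappa t .
\end{equation}
Differentiating with respect to $c$ and using $\Phi(0)=0$, we find
\begin{equation}
H[\tilde X](c)=2c\int_0^c\d t\,f(c^2-t^2)\cosh\kappa t ,
\label{eq:Hf}
\end{equation}
where
\begin{align}
H[X](c)&=e^{\kappa c}X(c)+e^{-\kappa c}X(-c)\nonumber\\
&\quad-\kappa\int_0^c\d c'\left[e^{\kappa(2c'-c)}X(c')
-e^{-\kappa(2c'-c)}X(-c')\right].
\end{align}
The limit $\kappa\to0$ of Eq.~(\ref{eq:Hf}) is
$X_0(c)+X_0(-c)=2c\int_0^cf\,\d t$. After division by $c$, these two relations
are Eqs.~(\ref{eq:G}) and (\ref{eq:S}) with $q$ replaced by $f$. Equation
(\ref{eq:SG}) then gives
\begin{equation}
X_0(c)+X_0(-c)=H(c)-\kappa c\int_0^{\pi/2}\d\theta\,
J_1(\kappa c\sin\theta)\,H(c\cos\theta).
\label{eq:latitude}
\end{equation}
This is exact for $H=H[\tilde X]$. Using the observable $H[X]$ instead changes
$H$ by at most $2\delta e^{\kappa c}$. Since
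$\kappa c\int_0^{\pi/2}\d\theta\,J_1(\kappa c\sin\theta)=1-\cos\kappa c$, the
error in Eq.~(\ref{eq:latitude}) is at most
$2\delta e^{\kappa c}(2-\cos\kappa c)$. For emission within $100\,$pc of the
plane this is $0.055\,{\rm kpc}\times\int\Lambda\,\d z$, corresponding to the
variation of $\Sigma$ over a distance of $55\,$pc.

Equation (\ref{eq:latitude}) expresses the unattenuated flux in any inward
direction through the photon data and the unattenuated fluxes in two outward
directions, $90^\circ$ and $180^\circ-l$. For the latter we have only an
elementary bound in this case. In a thin disc the flux lost along a path of
length $L$ is $\int_0^L\d r\,\Sigma\,(1-e^{-\kappa r})/r$. This lies between zero
and $0.44\,\Sigma_{max}$ at the anticentre, and between zero and
$0.92\,\Sigma_{max}$ at $90^\circ$, where $\Sigma_{max}$ is the largest value
outside the solar circle.

\section{Fluxes from a galactic halo and from outside the plane}

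A gaseous halo was considered as a further source in \cite{IT}, with assumed
profiles for the gas and the cosmic rays. If the halo emission is spherically
symmetric, every plane through the Earth and the galactic centre has the
symmetry used in section 3.1. Equation (\ref{eq:main}) then holds over the whole
sky, with $l$ replaced by the angle $\psi$ from the centre. Since $R_G$ does not
enter, the difference $\phi_\nu(\psi)-\phi_\nu(180^\circ-\psi)$ is fixed by the
photons even if the halo is many absorption lengths across. For the remaining
flux $\phi_\nu(180^\circ-\psi)$ the bounds of section 3.4 apply. The lower bound
in Eq.~(\ref{eq:two}) is independent of the size of the halo, whereas the upper
one grows exponentially with it.

For a flattened distribution and $b\ne0$, the near and far parts of a line of
sight lie at different heights, and the equality is replaced by an inequality.
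Assume that $q(R,z)$ does not increase with the distance from the plane. Put
$\kappa_b=\kappa/\cos b$, and let $t$ refer to the projection on the plane. The
emission per unit $t$ in the directions $(l,b)$ and $(180^\circ-l,b)$ is
\begin{equation}
Q_\pm(t)=q\big(R(t),(t\pm c)\tan b\big)/\cos b ,
\end{equation}
for $t>-c$ and $t>c$ respectively. Define $G$ and $S$ as before from these two
directions, with $\kappa_b$ in place of $\kappa$. Then
\begin{align}
G-S&=\int_0^c\d t\left[Q_+(-t)\left(e^{\kappa_bt}-1\right)
-Q_+(t)\left(1-e^{-\kappa_bt}\right)\right]\nonumber\\
&\quad+\int_c^\infty\d t\,\left[Q_-(t)-Q_+(t)\right]
\left(1-e^{-\kappa_bt}\right).
\end{align}
Both integrands are non-negative, since $Q_+(-t)\ge Q_+(t)$,
$Q_-(t)\ge Q_+(t)$ and $e^x-1\ge1-e^{-x}$. The upper bound $S\le G$, and the
corresponding bound on the neutrino flux, therefore hold at all latitudes.

\section{Concluding discussion}

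The calculation of \cite{IT} refers to a uniform disc with a universal cosmic
ray spectrum. Later calculations use detailed gas maps and propagation models
\cite{LV18,Gaggero,Schwefer}, but each still refers to a chosen distribution of
cosmic rays. Closest to our purpose is the work of Fang and Murase \cite{FM},
who infer the neutrino flux from the photon data. They evaluate the ratio $N/I$,
averaged over a region of the sky, for two assumed profiles: a uniform disc and
one following the supernova remnants. The recent studies by Lipari and Vernetto
\cite{LV25} and by Das \etal\ \cite{Das} likewise calculate the absorption from a
rotationally symmetric model of the emission.

Equations (\ref{eq:main}), (\ref{eq:general}) and (\ref{eq:latitude}) replace
this choice by a measurement, and hold for all profiles at once. They extend the
model-independent relation of Villante and Vissani \cite{VV} from a transparent
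source to an absorbing galaxy observed from within. Since they are linear, they
can also be applied to the difference between the data and any existing model.
The corrected prediction is then exact whenever the error of the model is
rotationally symmetric.

Some of the tools are known from other contexts. Longitude profiles of gamma
rays were unfolded into radial distributions by Puget and Stecker
\cite{Puget} and by Strong \cite{Strong}, at energies where there is no
absorption. The integral in Eq.~(\ref{eq:G}) is the exponential Abel transform
of emission tomography, whose inversion for an object viewed from outside is
known \cite{TM,CB,Tereshchenko}. The relation between attenuated and
unattenuated data for radial functions is studied in \cite{Stefanov}, and
Abel equations with general kernels in \cite{dHI}. The Bessel operator in
Eq.~(\ref{eq:SG}) is of the type used by Vekua \cite{Vekua}. What is new here,
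to our knowledge, is the resulting relation between the galactic neutrino and
photon fluxes. This includes the exact cancellation of the outer galaxy under
absorption, the reduction of the latitude-integrated problem, and the optimal
bounds of section 3.4.

The size of the gain depends on what one is prepared to assume. Towards the
centre at $2.2\,$PeV, $N/I$ is 2.77 for a ring at $4.5\,$kpc, 3.09 for a uniform
disc of radius $12\,$kpc and 3.48 for one of radius $15\,$kpc. Plausible
profiles thus differ by some 25\%, while the full range is a factor ten. For the
inner galaxy this uncertainty is removed entirely.

Other uncertainties are not removed. The 20\% uncertainty in the kernel $k$
remains, and a symmetric leptonic contribution to the photon flux turns the
prediction into an upper limit. The bounds in Table~\ref{tab:range} assume exact
data, and we have not analysed the present measurements, which have large
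statistical errors at PeV energies and mask the known sources. Some symmetry is
also indispensable, since otherwise the emission along each line of sight could
be placed at any distance. For unknown deviations from symmetry,
Eq.~(\ref{eq:main}) is correct only on average over the azimuth of the observer,
as follows from its linearity. Such deviations can be looked for by comparing
the photon fluxes at $l$ and $-l$.

Within these limits, the neutrino flux from the inner galaxy is fixed by the
photon sky. A measured flux above Eq.~(\ref{eq:main}) could not be explained by
moving cosmic rays or gas to other radii. It would point to sources that are
themselves opaque to photons, or to a substantial departure from rotational
symmetry.

\end{document}
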